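\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\sq}{\square}

\title[Cell decomposition and integrals via germs]{Analytic $p$-adic Cell Decomposition and Integrals via Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cluckers' theorem, conjectured by Denef, that $p$-adic subanalytic constructible functions are stable under integration, and of the analytic cell decomposition theorem behind it. Earlier proofs rest on a theory of analytic functions on annuli over nonstandard valued fields. We work instead with germs along an ultrafilter of cells, for which ordinary convergent power series suffice.
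\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and write $|\cdot|$ and $v$ for the norm and the valuation of $\Q_p$. Given power series $f_1,\ldots,f_r$ over $\Z_p$ in $(\lambda,x)=(\lambda_1,\ldots,\lambda_m,x_1,\ldots,x_d)$ which converge on $\Z_p^{m+d}$, put $|f|=\max_i|f_i|$ and consider
\[
I(\lambda)=\int_{\Z_p^d}|f(\lambda,x)|\,|dx|.
\]
For a subanalytic set $X$, the functions $v(h)$ and $|h'|$, with $h:X\to\Q_p^\times$ and $h':X\to\Q_p$ subanalytic, generate a $\Q$-algebra $\CC(X)$. Its elements are the subanalytic constructible functions. Denef \cite{Denef1} conjectured the following result, and Cluckers \cite{Cl} proved it.

\begin{theorem}\label{thm:main}
The integral $I$ belongs to $\CC(\Z_p^m)$.
\end{theorem}

We give a new proof. It covers the general form \cite[Theorem 4.2]{Cl}, in which the integrand is any subanalytic constructible function and the field is any finite extension $K$ of $\Q_p$ (theorem~\ref{thm:basic}).

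As in \cite{Cl}, integration is a short computation once one has the analytic cell decomposition theorem. It is the proof of the latter that we simplify, and we obtain its full statement (theorem~\ref{thm:cell}). Cluckers deduces it from the work of van den Dries, Haskell and Macpherson \cite{vdDHM}, who study analytic functions on discs with holes over nonstandard fields and show that subanalytic subsets of the line are semialgebraic there. He also uses a theorem of Denef on norms of subanalytic functions \cite{DenefBord}, semialgebraic cell decomposition \cite{Denef2}, and definable Skolem functions. The more general treatments \cite{CLR} and \cite{CL} again rest on function theory on annuli. The axiomatic results of \cite{Mourgues}, \cite{DH} and \cite{CKL} assume $P$-minimality or more, and for subanalytic sets $P$-minimality is the theorem of \cite{vdDHM}.

None of these results is used below. We quote only the basic closure properties of subanalytic sets (theorem~\ref{thm:DvdD}), the Noetherianity of the ring of convergent power series, and the implicit function theorem.

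The method is to study a function $f(x,t)$ through its germ along an ultrafilter of cells. Because $K$ is locally compact, the bounded germs we meet have limits in $K$. So $K$ itself plays the part of the residue field. It has characteristic zero, and it cannot grow when $t$ is adjoined to the functions of $x$. This is why discs with holes never appear, and only two cases remain. If $t$ has no best approximation by a function of $x$, Newton's algorithm lowers the order of a power series until it becomes a unit. If $t$ has a best approximation $c(x)$, the monomials in $t-c(x)$ have distinct orders of magnitude, and one of them dominates.

The individual devices have precedents. The two cases are the immediate and value-transcendental extensions of Ax--Kochen--Ershov theory. Bhardwaj and van den Dries \cite{BvdD} develop an analytic version of that theory, in which they still use the annuli of \cite{CLR,CL}. Over the reals, convergent series are evaluated at infinitesimals in \cite{DMM}, and preparation is derived from valuation theory by compactness in \cite{vdDS}. A compactness argument is also central to \cite{Cl}. The first case uses the Tschirnhausen transformation, as in \cite{BM} and \cite{Miller}. The second separates positive from negative powers, as in the real preparation theorem of Parusi\'nski \cite{Par} and Lion and Rolin \cite{LR}. Lemma~\ref{lem:finite} is a graded form of a finiteness lemma of Denef and van den Dries \cite{DvdD}, lemma~\ref{lem:linear} is the linear case of the method of Cohen \cite{Cohen} and Denef \cite{Denef2}, and the summation in section~\ref{sec:int} follows \cite{Denef3} and \cite{Cl}. Our contribution is to show that, for germs, these elementary devices prove the whole $p$-adic theorem.

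\subsection*{Terminology and Notation}
Throughout, $K$ is a finite extension of $\Q_p$, with valuation ring $R$, uniformizer $\varpi$, and residue field of size $q$. We normalize by $v(\varpi)=1$ and $|a|=q^{-v(a)}$. The group $P_n$ of nonzero $n$-th powers is open and of finite index in $K^\times$. In a coset $\mu P_n$ we allow $\mu=0$. We set $0^{-1}=0$ and $0^0=1$.

A \emph{restricted analytic function} $K^m\to K$ is given on $R^m$ by a power series over $K$ whose coefficients tend to $0$, and vanishes off $R^m$. The \emph{$D$-functions} are the compositions of polynomials, restricted analytic functions, and $a\mapsto a^{-1}$. The \emph{subanalytic sets} are the finite unions of finite intersections of sets $\{f=0\}$ and $\{f\in P_n\}$, with $f$ a $D$-function. A function is subanalytic when its graph is.

\begin{theorem}[{\cite[(1.6), (3.31)]{DvdD}}]\label{thm:DvdD}
Boolean combinations and coordinate projections of subanalytic sets are subanalytic.
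\end{theorem}

We use this, without further mention, only to know that sets and functions obtained from subanalytic ones by first-order definitions are subanalytic.

A power series over $K$ is \emph{convergent} if it converges near $0$. We need two classical facts; see \cite[Kap.~I]{GR} and \cite[Ch.~2]{Igusa}.
\begin{itemize}
\item[(A)] The convergent series in finitely many given variables form a Noetherian local ring. If $\mm$ is its maximal ideal, then by Krull's theorem every ideal $J$ equals $\bigcap_i(J+\mm^i)$.
\item[(B)] Let $H(Y,S)$ be convergent, with $S$ a single variable, $H(0)=0$ and $\partial_SH(0)\neq0$. Then $H(Y,\varphi(Y))=0$ for some convergent $\varphi$ with $\varphi(0)=0$. In particular $(1+Y)^{1/n}$ is convergent.
\end{itemize}
A function is \emph{analytic on} a set if it extends to an open superset on which it is locally given by convergent series. Restricted analytic functions are analytic on all of $K^m$.

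We also need roots. Let $e$ be the number of roots of unity in $K$. Then $y^{ne}$ determines $y^e$, so we may define $\rho_n:K\to K$ by $\rho_n(y^{ne})=y^e$, and $\rho_n=0$ off $P_{ne}$. This function is subanalytic and satisfies
\begin{equation}\label{eq:root}
\rho_n(ay^n)=\rho_n(a)\,y\qquad(a\in K,\ y\in P_e).
\end{equation}
By \eqref{eq:root} and (B), it is analytic on $P_{ne}$.

\begin{definition}
A \emph{term} is a function $K^m\to K$ obtained by composing $D$-functions and the functions $\rho_n$.
\end{definition}

Terms are subanalytic. An example is $\sigma_n(a)=\sum_\nu\varpi^{\lfloor v(\nu)/n\rfloor}\rho_n(a/\nu)$, where $\nu$ runs over representatives of $K^\times/P_{ne}$. For $a\ne0$ exactly one summand is nonzero, so
\begin{equation}\label{eq:floor}
v(\sigma_n(a))=\lfloor v(a)/n\rfloor\quad(a\neq0),\qquad\sigma_n(0)=0.
\end{equation}

\section{Analytic cell decomposition}

We write $(x,t)=(x_1,\ldots,x_m,t)$ for the coordinates on $K^{m+1}$, where $m\geq0$.

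\begin{definition}\label{def:cell}
A \emph{precell} is a nonempty set
\[
A=\{(x,t)\mid x\in D,\ |\alpha(x)|\sq_1|t-\gamma(x)|\sq_2|\beta(x)|,\ t-\gamma(x)\in\mu P_n\}.
\]
Here $D\subset K^m$, $\alpha,\beta:K^m\to K^\times$ and $\gamma:K^m\to K$ are subanalytic, $\mu\in K$, and each $\sq_i$ stands for $<$ or for no condition. The precell has \emph{center} $\gamma$ and \emph{coset} $\mu P_n$. We always shrink $D$ to the projection of $A$, and call it the \emph{base}. Recursively, $A$ is an \emph{analytic cell} if $m=0$, or if $D$ is an analytic cell on which $\alpha,\beta,\gamma$ are analytic.
\end{definition}

The next statement is \cite[Theorem 2.3]{Cl}.

\begin{theorem}[Analytic Cell Decomposition]\label{thm:cell}
Let $f_1,\ldots,f_r:X\to K$ be subanalytic functions on a subanalytic set $X\subset K^{m+1}$. Then $X$ is a finite disjoint union of analytic cells $A$ with the following property. If $A$ has center $\gamma$ and coset $\mu P_n$, then
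\begin{equation}\label{eq:cell}
|f_j(x,t)|=|\delta_j(x)|\,\bigl|(t-\gamma(x))^{a_j}\mu^{-a_j}\bigr|^{1/n}\qquad\text{on }A,
\end{equation}
where $a_j\in\Z$, with $a_j=0$ if $\mu=0$, and the functions $\delta_j:K^m\to K$ are subanalytic, and analytic on the base of $A$.
\end{theorem}

We begin with two elementary lemmas. We then prove a local form of the theorem, proposition~\ref{prop:local}, and conclude by compactness.

For a term $\gamma(x)$, let $\BB_\gamma$ be the Boolean algebra of subsets of $K^{m+1}$ generated by the conditions
\[
x\in D,\qquad|t-\gamma(x)|<|b(x)|,\qquad t-\gamma(x)\in\mu P_n,
\]
with $D$ subanalytic, $b$ a term, $\mu\in K$ and $n>0$. Let $\BB$ be the Boolean algebra generated by all the $\BB_\gamma$.

\begin{lemma}\label{lem:linear}
Let $B\in\BB$, let $c_1,\ldots,c_r$ be terms in $x$, and let $l>0$ be an integer. Then $B$ is a finite disjoint union of precells, for each of which the center $\gamma$ is a term, the coset is $\mu P_n$ with $l\mid n$, and each function $|t-c_j|$ coincides on the precell with $|t-\gamma|$ or with $|\gamma-c_j|$.
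\end{lemma}

\begin{proof}
Enlarge the list so that $r\geq1$ and $B$ lies in the algebra generated by the $\BB_{c_j}$. Fix $i$, and let $V$ be the set where $i$ is the first index minimizing $|t-c_i|$. It suffices to treat $B\cap V$. Put $\gamma=c_i$, $s=t-\gamma$ and $b_j=c_j-\gamma$. Then
\begin{equation}\label{eq:max}
|t-c_j|=|s-b_j|=\max(|s|,|b_j|)\qquad\text{on }V.
\end{equation}
We claim that $B\cap V\in\BB_\gamma$.

For a term $b(x)$ and $N\geq1$, the condition $s\in b(1+\varpi^NR)$ defines a set in $\BB_\gamma$. Indeed, it says that $|s|=|b|$ and $s\in b\,\varpi^{\Z}(1+\varpi^NR)$, and the group $\varpi^{\Z}(1+\varpi^NR)$ has finite index, so it contains some $P_{n'}$. It follows that $V\in\BB_\gamma$, because $|s-b_j|>|s|$ means $|s|<|b_j|$, and $|s-b_j|<|s|$ means $0\neq s\in b_j(1+\varpi R)$.

By \eqref{eq:max}, a condition $|t-c_j|<|b|$ cuts out of $V$ a set in $\BB_\gamma$. For a condition $t-c_j\in\mu P_n$, choose $N\geq1$ with $1+\varpi^NR\subset P_n$. On $V$ we have
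\[
(s-b_j)P_n=
\begin{cases}
sP_n&\text{if }|b_j|\leq|\varpi^Ns|,\\
-b_jP_n&\text{if }|s|\leq|\varpi^Nb_j|,\\
(a-1)b_jP_n&\text{if }s\in ab_j(1+\varpi^NR),\ a\in K^\times.
\end{cases}
\]
The last line holds because $|s-ab_j|\leq|\varpi^Ns|\leq|\varpi^N(s-b_j)|$ there. Finitely many constants $a$ make these cases exhaustive, and the claim follows.

Hence $B\cap V$ is a finite disjoint union of sets given by $x\in D$, by $s\in\mu P_n$ with $l\mid n$, and by finitely many inequalities $|s|<|b|$ or $|b|\leq|s|$. We may include one such inequality for each $b_j$. Subdivide $D$ so that each $b$ vanishes everywhere or nowhere on it, and the norms $|b|$ are ordered in a fixed way. An inequality with $b=0$ is always true or always false. For $b\neq0$, rewrite $|b|\leq|s|$ as $|\varpi b|<|s|$. Keep the strongest bound on each side, and redefine it to be $1$ off $D$. The nonempty pieces are precells, and \eqref{eq:max} gives the last assertion.
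\end{proof}

\begin{lemma}\label{lem:finite}
Assign integer weights to the variables of a convergent series $F$, and let $F_k$ be its part of weight $k\in\Z$. Then
\[
F=\sum_{|k|\leq N}F_kU_k
\]
for some $N$ and some convergent series $U_k$ with $U_k(0)=1$.
\end{lemma}

\begin{proof}
The $F_k$ are subseries of $F$, hence convergent. By (A), the ideal $J$ which they generate is generated by those with $|k|\leq N$, for some $N$. For $|l|>N$ write $F_l=\sum_{|k|\leq N}H_kF_k$. Taking parts of weight $l$, we may assume that $H_k$ is homogeneous of weight $l-k\neq0$, so that $H_k(0)=0$. Thus $F_l\in\mm J$. Modulo any $\mm^i$, the series $F-\sum_{|k|\leq N}F_k$ is a finite sum of such $F_l$. By (A) it lies in $\mm J$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\UU$ be an ultrafilter of the Boolean algebra $\BB$, and let $f(x,t)$ be a term.
\begin{itemize}
\item[(a)] For each $n>0$ there is $\mu\in K$ such that $f\in\mu P_n$ on some member of $\UU$.
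\item[(b)] There are terms $c(x),d(x)$ and integers $k$ and $l>0$ such that $|f|^l=|d\cdot(t-c)^k|$ on some member of $\UU$.
\end{itemize}
\end{proposition}

We fix $\UU$ until this is proved. A property holds \emph{eventually} if it holds on some member of $\UU$. Two functions $K^{m+1}\to K$ have the same \emph{germ} if they eventually agree. Limits are taken along $\UU$ in the compact space $K\cup\{\infty\}$, and a germ is \emph{small} if it tends to $0$. Small germs can be substituted into convergent series. This respects sums, products and composition of series, since these are respected by evaluation near $0$.

Let $M$ be the ring of germs of terms in $x$ alone. Every subanalytic condition on $x$ is eventually true or eventually false. So $M$ is a field, and among finitely many of its elements there is one whose norm is eventually largest. We record three more properties.
\begin{itemize}
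\item[(M1)] \emph{If $y$ is a tuple of small elements of $M$ and $F$ is convergent, then $F(y)\in M$.} Indeed, for large $N$ the series $F(\varpi^NY)$ defines a restricted analytic function, which we apply to $\varpi^{-N}y$.
\item[(M2)] \emph{For $n\neq0$, each $d\in M^\times$ equals $\nu b^n$ with $\nu\in K^\times$ and $b\in M^\times$.} We may assume $n>0$. Then $d$ eventually lies in one coset $\nu P_{ne}$, and we take $b=\rho_n(d/\nu)$.
\item[(M3)] \emph{Each element of $M+Mt$ has a limit in $K\cup\{\infty\}$.} Indeed, the preimage of a ball under $a(x)+b(x)t$ lies in $\BB$, and balls and their complements form a basis of the compact space $K\cup\{\infty\}$.
\end{itemize}
In particular, an eventually bounded element of $M$ is a constant plus a small element of $M$. We use this repeatedly.

If $t\in M$, every term has its germ in $M$ and the proposition is clear. So assume $t\notin M$. Then $t-c$ is eventually nonzero for each $c\in M$, and by (M3) one of two cases holds. In each we define a set of germs $E$ and a group $G$ of \emph{monomials}.

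\smallskip
\noindent\textbf{Case I.} \emph{For every $c\in M$ there is $b\in M^\times$ with $(t-c)/b\to1$.} Put
\[
G=M^\times,\qquad E=M+Mt.
\]

\noindent\textbf{Case II.} \emph{For some $c\in M$, the germ $(t-c)/b$ tends to $0$ or $\infty$ for every $b\in M^\times$.} Fix this $c$. For each $n>0$ choose $\mu_n\in K^\times$ such that eventually $t-c\in\mu_nP_{ne}$, and put $z_n=\rho_n((t-c)/\mu_n)$. Then $t-c=\mu_nz_n^n$, and \eqref{eq:root} gives $z_n=\rho_n(\mu_{nl}/\mu_n)z_{nl}^l\in K^\times z_{nl}^l$. Hence
\[
G=\{dz_n^k\mid d\in M^\times,\ n>0,\ k\in\Z\}
\]
is a group. Put $E=G\cup\{0\}$. If $k\neq0$, then (M2) gives $dz_n^k=\nu(bz_n)^k$, and $(bz_n)^n\in M^\times(t-c)$. Therefore
\begin{equation}\label{eq:sep}
dz_n^k\ \text{ tends to $0$ or $\infty$ whenever }k\neq0.
\end{equation}

In both cases every monomial has a limit in $K\cup\{\infty\}$. Also, for every $l>0$,
\begin{equation}\label{eq:div}
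\text{each $g\in G$ equals $\nu h^l$ with $\nu\in K^\times$ and $h\in G$.}
\end{equation}

Call a germ \emph{expandable} if it equals $F(\xi_1,\ldots,\xi_r)$, with $F$ convergent and the $\xi_i\in E$ small. Such germs have finite limits. If we apply to a tuple of them a function which is analytic near their limit, the result is again expandable. A monomial with finite limit is expandable, since it is small or lies in $M$.

A \emph{unit} is an expandable germ with limit $1$. The units form a group, in which every element has $n$-th roots for all $n$, by (B). A germ is \emph{prepared} if it is zero or the product of a monomial and a unit.

\begin{lemma}\label{lem:key}
Every expandable germ is prepared.
\end{lemma}

\begin{proof}
Let $f=F(\xi_1,\ldots,\xi_r)$. Below, $y$ denotes a tuple of small elements of $M$, and $F$ is allowed to change.

\smallskip
\emph{Case I.} Write $\xi_i=a_i+b_it$ with $a_i,b_i\in M$. If all $b_i$ vanish, then $f\in M$ by (M1). Otherwise let $s=\xi_j$, where $b_j$ has largest norm. Then $b_i/b_j$ is bounded, and $\xi_i-(b_i/b_j)s$ is a small element of $M$. So we can write
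\[
f=F(y,s),\qquad\text{with $F(Y,S)$ convergent and $s\in E\setminus M$ small.}
\]
Call this a \emph{presentation} of $f$. Its \emph{order} is the order of vanishing of $F(0,S)$ at $S=0$, possibly infinite. A germ with a presentation of order $0$ is a nonzero constant times a unit. We show that, unless $f=0$, we can reach order $0$ by dividing $f$ by elements of $M^\times$.

First we make the order finite. Lemma~\ref{lem:finite}, with weight $0$ for $Y$ and weight $1$ for $S$, and (M1) give
\[
f=\sum_{k=0}^Nd_ks^kU_k(y,s),\qquad d_k\in M,\quad U_k(0)=1.
\]
If all $d_k$ vanish, then $f=0$. Otherwise let $d$ be one of largest norm. Write each $d_k/d$ as a constant $\nu_k$ plus a small element of $M$, and adjoin these small elements to $y$. This presents $f/d$ by a series whose restriction to $Y=0$ is $\sum_k\nu_kS^kU_k(0,S)$. Its order is the least $k$ with $\nu_k\neq0$, which exists since some $\nu_k$ is $1$.

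Now suppose that $f=F(y,s)$ has finite order $n\geq1$. Apply (B) to $\partial_S^{n-1}F$ to obtain $\varphi$. Replace $F$ by $F(Y,S+\varphi(Y))$ and $s$ by $s-\varphi(y)$. This keeps $F(0,S)$ and removes the coefficient of $S^{n-1}$, so that
\[
F=\sum_{k\leq n-2}A_k(Y)S^k+S^nU(Y,S),\qquad U(0)\neq0.
\]
By the hypothesis of Case I, $s=b(1+s')$ with $b\in M^\times$ and $s'\in E\setminus M$ small. Then $b$ is small too, and
\[
f=\sum_{k\leq n-2}A_k(y)b^k\,(1+s')^k+b^n(1+s')^n\,U(y,b+bs').
\]
Let $d\neq0$ have largest norm among the elements $A_k(y)b^k$ and $b^n$ of $M$. Write their quotients by $d$ as constants plus small elements, and adjoin these small elements and $b$ to $y$. We obtain a presentation $f/d=F'(y',s')$ with
\[
F'(0,S)=Q(1+S),
\]
where $Q\in K[Z]$ is nonzero, has degree at most $n$, and has no term of degree $n-1$. The coefficient of $Z^{n-1}$ in $(Z-1)^n$ is $-n\neq0$, so $(Z-1)^n$ does not divide $Q$. The new order is therefore less than $n$, and we conclude by induction.

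\smallskip
\emph{Case II.} We may assume that the $\xi_i$ are nonzero and are monomials in a single $z=z_n$. By (M2), each $\xi_i\notin M$ is a constant times a positive power of a small element of $Mz$ or of $Mz^{-1}$. Among these finitely many small elements, take $w\in Mz$ and $w'\in Mz^{-1}$ of largest norm, using $0$ if there is none of that kind. The others are multiples of $w$ or $w'$ by bounded elements of $M$. So we can write $f=F(y,w,w')$ with $F(Y,W,W')$ convergent.

Give $Y,W,W'$ the weights $0,1,-1$. Then $F_k=W^kH_k(Y,WW')$ for $k\geq0$, and $F_k=(W')^{-k}H_k(Y,WW')$ for $k<0$, with $H_k$ convergent. Since $ww'$ is a small element of $M$, (M1) gives $F_k(y,w,w')\in Mz^k$. By lemma~\ref{lem:finite},
\[
f=\sum_{|k|\leq N}d_kz^ku_k
\]
with $d_k\in M$ and units $u_k$. If all $d_k$ vanish, then $f=0$. Otherwise, by \eqref{eq:sep}, there is a nonzero $g=d_jz^j$ such that $d_kz^k/g$ is small for all $k\neq j$. Then $f/g$ is a unit.
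\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:local}]
We check that the operations which build terms preserve prepared germs. This is clear for products and inverses.

For a sum $gu+g'u'$ of nonzero prepared germs, we may assume by symmetry that $g'/g$ has a finite limit. Then $u+(g'/g)u'$ is expandable, and lemma~\ref{lem:key} applies.

Next apply a restricted analytic function to prepared germs. If one of them tends to $\infty$, the result is $0$. Otherwise they are all expandable, hence so is the result, and lemma~\ref{lem:key} applies again.

For roots, write $g=\nu h^{ne}$ by \eqref{eq:div}, and $u=u_1^{ne}$ with $u_1$ a unit. Then \eqref{eq:root} gives $\rho_n(gu)=\rho_n(\nu)h^eu_1^e$.

The constants and the $x_i$ lie in $M$, so they are prepared. So is $t$: in Case I some $t/b$ is a unit, and in Case II we have $t=c+\mu_1z_1$. Hence the germ of the term $f$ is prepared. If it is zero, both assertions are clear. If $f=gu$, then eventually $u\in P_n$ and $|u|=1$. Now (a) follows from \eqref{eq:div}, and (b) from the definition of $G$.
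\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:cell}]
We use compactness in the following form. If a family of sets in $\BB$ has a member in every ultrafilter of $\BB$, then finitely many of its members cover $K^{m+1}$. For otherwise the complements of its members would generate a proper filter, and so lie in an ultrafilter. Steps 1 and 2 are proved for all $m$.

\smallskip
\emph{Step 1. Every subanalytic $X\subset K^{m+1}$ belongs to $\BB$.} By proposition~\ref{prop:local}(a), applied to the $D$-functions describing $X$, every ultrafilter has a member which is contained in $X$ or disjoint from it. Finitely many such sets cover $K^{m+1}$, and $X$ is the union of some of them.

\smallskip
\emph{Step 2. Every subanalytic function from a subset of $K^m$ to $K$ is given by terms on finitely many subanalytic pieces.} By Step 1 and lemma~\ref{lem:linear}, its graph is a finite union of precells whose centers are terms. A precell with $\mu\neq0$ has open, hence infinite, fibers over its base. So all these precells have $\mu=0$, and each lies in the graph of its center.

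\smallskip
\emph{Step 3. Formula \eqref{eq:cell} holds on precells.} Extend the $f_j$ by zero to $K^{m+1}$. By Steps 1 and 2, along any ultrafilter of $\BB$ each $f_j$ has the germ of a term. By proposition~\ref{prop:local}(b) and compactness, $K^{m+1}$ is covered by finitely many sets $B\in\BB$ on which
\[
|f_j|^{l_j}=|d_j\cdot(t-c_j)^{k_j}|\qquad(j=1,\ldots,r),
\]
with $c_j,d_j$ terms in $x$. Make these sets disjoint, intersect them with $X\in\BB$, and apply lemma~\ref{lem:linear} to each, with $l=l_1\cdots l_r$.

Let $A$ be one of the resulting precells. If $\mu=0$, take $\delta_j(x)=f_j(x,\gamma(x))$. If $\mu\neq0$, raising the above equation to the power $n/l_j$ gives
\[
|f_j|^n=|d_j'(x)|\,|(t-\gamma)/\mu|^{a_j}\qquad\text{on }A,
\]
with $d_j'$ a term and $a_j\in\{0,k_jn/l_j\}$. Since $n$ divides $v((t-\gamma)/\mu)$ on $A$, it divides $v(d_j'(x))$ at each point of the base where $d_j'(x)\neq0$. By \eqref{eq:floor}, $\delta_j=\sigma_n(d_j')$ satisfies \eqref{eq:cell}.

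\smallskip
\emph{Step 4. Analytic cells.} Polynomials and restricted analytic functions are analytic everywhere. The inverse and $\rho_n$ are analytic on $K^\times$ and $P_{ne}$ respectively, and vanish elsewhere. The property of being analytic on each piece of a finite subanalytic partition is preserved by composition. So it holds for terms, and by Step 2 for all subanalytic functions.

We finish by induction on $m$. For $m=0$, precells are analytic cells. For $m>0$, split the base of each precell $A$ from Step 3 into subanalytic pieces on which $\alpha,\beta,\gamma$ and the $\delta_j$ are analytic. By induction, split these pieces into analytic cells. The parts of $A$ lying over them are as required.
\end{proof}

\begin{remark}
A partition into cells persists in elementary extensions of $K$, and the fibers of a cell are semialgebraic. So we recover \cite[Theorem B]{vdDHM}. Step 2 is a $p$-adic form of the description of definable functions by terms in \cite{LR} and \cite{CLR}. The classification of subanalytic sets up to bijection is deduced from theorem~\ref{thm:cell} in \cite[section 3]{Cl}, and we have nothing to add to that deduction.
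\end{remark}

\section{Parametrized analytic integrals}\label{sec:int}

We integrate against the Haar measure $|dx|$ on $K^d$ which gives $R^d$ volume $1$. Terms are Borel functions, hence so are all the functions below, by Step 2.

\begin{definition}
For subanalytic $X$, write $\CC(X)$ for the $\Q$-algebra of functions $X\to\Q$ generated by all $v(h)$ and $|h'|$, with $h:X\to K^\times$ and $h':X\to K$ subanalytic. Let $f\in\CC(K^{m+d})$. If $f(\lambda,\cdot)$ is absolutely integrable for every $\lambda\in K^m$, let $I_m(f)$ be the function $\lambda\mapsto\int_{K^d}f(\lambda,x)|dx|$. Otherwise let $I_m(f)=0$.
\end{definition}

We prove the integration theorem in the stronger form of \cite{CGH}, which is better suited to Fubini's theorem.

\begin{theorem}\label{thm:basic}
For every $f\in\CC(K^{m+d})$ there is $g\in\CC(K^m)$ such that
\[
g(\lambda)=\int_{K^d}f(\lambda,x)\,|dx|
\]
for each $\lambda$ at which $f(\lambda,\cdot)$ is absolutely integrable. In particular, $I_m(f)\in\CC(K^m)$.
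\end{theorem}

\begin{proof}
It suffices to treat $d=1$. Indeed, let $g_1\in\CC(K^{m+d-1})$ be obtained from that case, applied to the last variable. If $f(\lambda,\cdot)$ is integrable, then by Fubini's theorem $g_1(\lambda,\cdot)$ agrees almost everywhere with the inner integral. So it is integrable with the same integral as $f(\lambda,\cdot)$, and we can use induction on $d$.

Let $d=1$, and call the last variable $t$. Apply theorem~\ref{thm:cell} to $K^{m+1}$ and the subanalytic functions occurring in $f$. For subanalytic $D\subset K^m$, extension by zero maps $\CC(D)$ into $\CC(K^m)$. So it is enough to integrate over the fibers $A_\lambda$ of one cell $A$, with $\lambda$ in its base $D$. We use the notation of definition~\ref{def:cell}. If $\mu=0$, the fibers have measure zero, so assume $\mu\neq0$.

On $A_\lambda$, the integer $k=v((t-\gamma(\lambda))/\mu)/n$ ranges over $k_0(\lambda)<k\leq k_1(\lambda)$, where
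\[
k_0=v\bigl(\sigma_n(\beta/\mu)\bigr),\qquad k_1=v\bigl(\sigma_n(\alpha/(\varpi\mu))\bigr)
\]
by \eqref{eq:floor}. If the condition on $\beta$ or on $\alpha$ is absent, we take $k_0=-\infty$ or $k_1=+\infty$ instead. The part of $A_\lambda$ with a given $k$ has measure $\epsilon q^{-nk}$, where $\epsilon=|\mu|\operatorname{vol}(P_n\cap R^\times)\in\Q$. By \eqref{eq:cell}, each generator occurring in $f$ has the form $|\delta(\lambda)|q^{-ak}$ or $v(\delta(\lambda))+ak$ there. So the integral of $f$ over this part is
\[
T(\lambda,k)=\sum_{(b,i)}\phi_{b,i}(\lambda)\,k^iq^{bk},\qquad\phi_{b,i}\in\CC(D),
\]
a finite sum over distinct pairs of integers $(b,i)$ with $i\geq0$.

The operator $Q(k)\mapsto Q(k)-q^{-b}Q(k-1)$ on $\Q[k]$ is onto, since it preserves degrees if $b\neq0$ and lowers positive degrees by exactly one if $b=0$. Choose a preimage $Q_{b,i}$ of $k^i$, and put
\[
S(\lambda,k)=\sum_{(b,i)}\phi_{b,i}(\lambda)\,Q_{b,i}(k)\,q^{bk},\qquad S(\lambda,\pm\infty)=0.
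\]
Then $T(\lambda,k)=S(\lambda,k)-S(\lambda,k-1)$ for $k\in\Z$.

Suppose that $f(\lambda,\cdot)$ is integrable. If $k_1=+\infty$, then $T(\lambda,k)\to0$ as $k\to+\infty$. Looking at the fastest growing summand, we see that $\phi_{b,i}(\lambda)=0$ whenever $b\geq0$. Hence also $S(\lambda,k)\to0$ as $k\to+\infty$. The symmetric argument applies if $k_0=-\infty$. In all cases the sum over $k$ telescopes to
\[
\int_{A_\lambda}f(\lambda,t)\,|dt|=S(\lambda,k_1(\lambda))-S(\lambda,k_0(\lambda)).
\]
The right side is defined for every $\lambda\in D$. It lies in $\CC(D)$, because a finite endpoint has the form $v(h)$ with $h$ subanalytic and nowhere zero, and $q^{bv(h)}=|h^{-b}|$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
On $\Z_p^{m+d}$, let $h$ be at each point the first $f_i$ of largest norm, and let $h=0$ elsewhere. Then $h$ is subanalytic, and $|h|$ is bounded with compact support. So $I$ is the restriction of $I_m(|h|)$ to $\Z_p^m$, and theorem~\ref{thm:basic} applies.
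\end{proof}

\end{document}
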